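\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark-and-def}[theorem]{Remark and Notation}
\newtheorem{ad-hoc-item}[theorem]{ }

\numberwithin{equation}{section}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Cat}{{\mathrm{Cat}}}

\begin{document}

\begin{center}
{\bf\Large Canonical operators and long loops}

\vspace{6pt}

{\bf\Large in uniform meandric systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
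\noindent
Borga, Gwynne and Park proved that a uniform meandric system of size $n$
has a loop with at least $n^{1/d-o(1)}$ points, where $1/d\approx 0.28$ is
the exponent for the diameter of the underlying planar map. They left open
the problem of obtaining any larger exponent. We solve this problem: with
overwhelming probability there is a loop with at least $n^{3/7}$ points. In
the infinite system, the component of the origin has at least $k$ points
with probability at least a constant times $k^{-4/3}$. The proof places a
semicircular variable in each face of a loop. This leads to a
recursion on a forest, which shows that a short loop, of any shape, is
unlikely to be spread out along the line.
\end{abstract}

\section{Introduction}

Mastnak and Nica \cite{MN} computed vacuum moments of canonical operators
on the full Fock space by identifying them with sums over the scenarios of
a stack or of a double-ended queue. In this paper we use a similar, classical fact:
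the Catalan numbers are moments of the semicircle law. The starting point is a
counting problem for many interacting stacks, which comes from random
meandric systems, and we analyze it by turning every stack into a semicircular variable.

\subsection{Meandric systems and the sizes of their loops.}

A {\em meandric system} of size $n$ is a pair of non-crossing pairings of
$\{1,\ldots,2n\}$, drawn as arcs above and below the real line. The arcs
form disjoint loops. The {\em length} of a loop is the number of integer
points on it. Let $\Lambda_n$ be the largest length of a loop in a uniformly
random system of size $n$.

The local limit of these systems is the infinite meandric system on $\bZ$
of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}. The convergence is
due to F\'eray and Th\'evenin \cite{FT}, who deduced a law of large numbers
for the number of loops. We write $\cC_0$ for the component of $0$ in the
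infinite system. By \cite{CKST} there is at most one infinite component.
Our arguments do not require knowing whether it exists.

Large loops are less well understood. Kargin \cite{K} proved a logarithmic
lower bound for $\Lambda_n$, and his simulations suggested growth close to
$n^{4/5}$. Borga, Gwynne and Park \cite{BGP} conjectured that
$\Lambda_n=n^{\alpha+o(1)}$ with $\alpha=(3-\sqrt2)/2\approx0.79$. See
\cite{W} for a recent numerical study of the model.

The best lower bounds known to us are also in \cite{BGP}. They involve the
dimension $d$ of $\sqrt2$-Liouville quantum gravity, which satisfies
$3.55<d<3.64$. With high probability the planar map formed by the arcs and
the line has diameter $n^{1/d+o(1)}$, and some loop has nearly that
diameter. This gives
\begin{equation}\label{eqn:old}
\Lambda_n\geq n^{1/d-o(1)},\qquad
\bP(|\cC_0|\geq k)\geq k^{-(d-1)-o(1)} .
\end{equation}
After their Corollary 1.6, the authors of \cite{BGP} single out the exponent
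$1/d$ as a barrier whose removal needs substantial new ideas: one has to
prove that the largest loop is much longer than a geodesic of the map. This
is the problem which we settle.

\subsection{From a loop to a forest, via canonical operators.}

We fix the shape of one loop and study how many other points lie between
its consecutive points. The route is
\[
\left(\begin{array}{c}\mbox{shape of}\\ \mbox{a loop}\end{array}\right)
\stackrel{(1)}{\longrightarrow}
\left(\begin{array}{c}\mbox{a stack in}\\ \mbox{each face}\end{array}\right)
\stackrel{(2)}{\longrightarrow}
\left(\begin{array}{c}\mbox{canonical}\\ \mbox{operators}\end{array}\right)
\stackrel{(3)}{\longrightarrow}
\left(\begin{array}{c}\mbox{recursion on}\\ \mbox{a forest}\end{array}\right).
\]

{\em The arrow $(1)$.} The loop and the line cut the plane into faces. The
remaining arcs in a face form the scenario of one stack, which is fed from
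all the segments of the line bordering that face. Each segment feeds two
stacks, and this is the only interaction. The resulting product of Catalan
numbers appears in Section 4.1 of \cite{FT}.

\vspace{6pt}

{\em The arrow $(2)$.} In \cite{MN}, the number of scenarios of a
double-ended queue does not depend on how the moves are distributed between
its ends. In the same way, the count in a face depends only on the total
number of moves, and it is a vacuum moment of one canonical operator. The
operators of different faces commute. After diagonalizing them we can sum
over each segment separately. (Nica and Zhong \cite{NZ} used left and right
operators for a different meander problem, concerning semi-meander
polynomials.)

\vspace{6pt}

{\em The arrow $(3)$.} The faces form a forest, and we integrate out the
spectral variables starting from the leaves. The main estimate, in Section
4, says that a suitable fractional power of the scale is subadditive under
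this recursion. It holds for every forest, so we need no information on the
enumeration of meanders or on the typical shape of a loop.

\subsection{Main result of the paper.}

{\bf Theorem.}
{\em $1^o$ For every $K>0$ one has
\begin{equation}\label{eqn:main1}
\bP\bigl(\Lambda_n<n^{3/7}\bigr)=O(n^{-K})\quad\mbox{as } n\to\infty .
\end{equation}

$2^o$ There is a constant $c>0$ such that, in the infinite system,
\begin{equation}\label{eqn:main2}
\bP\bigl(|\cC_0|\geq k\bigr)\geq c\,k^{-4/3}\quad\mbox{for every } k\geq1 .
\end{equation}
}

{\bf Remark.} The exponents in (\ref{eqn:old}) satisfy $1/d<0.282$ and
$d-1>2.55$, so both bounds improve by a power. Since $3d/7>3/2$, part $1^o$
and the diameter estimate of \cite[Proposition 1.4]{BGP} show that, with
high probability, the length of the largest loop exceeds the diameter of the
map raised to the power $3/2$. Part $2^o$ gives
$\bE|\cC_0|^{4/3}=\infty$. In particular the second moment is infinite,
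which does not follow from (\ref{eqn:old}). The proof of the theorem does
not use Liouville quantum gravity.

\subsection{The limits of the method, and a question.}

We do not reach the conjectured exponent $\alpha$. Our estimate says roughly
that, given any shape of length $\ell$, a loop has extent at most
$\ell^{7/3}$ along the line. In a statement of this kind one cannot replace
$7/3$ by a number below $2$.

\vspace{6pt}

{\bf Example.} Take the shape with lower arcs $\{2i-1,2i\}$ for
$1\leq i\leq r$, and upper arcs $\{1,2r\}$ and $\{2i,2i+1\}$ for
$1\leq i<r$. By Proposition \ref{prop:gaps} below, the conditional
probability that such a loop encloses $2M$ points is proportional to
\[
16^{-M}\,\Cat_M\,\frac{r}{2M+r}\binom{2M+r}{M}.
\]
By Stirling's formula, this law is concentrated on values of $M$ of order
$r^2$.

\vspace{6pt}

{\bf Question.} Can one reach the exponent $1/2$ in (\ref{eqn:main1}), and
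prove that $\bE|\cC_0|=\infty$?

\subsection{Organization of the paper.}

Section 2 fixes the terminology. Section 3 describes the gaps of a loop of
given shape, and Section 4 bounds them. Section 5 uses parity to produce
paths which are spread out along the line. These two ingredients are
combined in Section 6.

\section{Background on meandric systems and canonical operators}

\begin{definition}\label{def:systems}
{\em [Three random systems.]}

$1^o$ Consider two rows of independent uniform signs indexed by $\bZ$. Read
each row from left to right as instructions for a stack, with $+1$ meaning
``push'' and $-1$ meaning ``pop''. Join the time when an item is pushed to
the time when it is popped, using upper arcs for the first row and lower
arcs for the second. Almost surely each point gets one arc of each kind.
This is the {\em infinite system}. Whether $x$ and $y$ are joined depends
only on the signs in $[x,y]$.

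$2^o$ The {\em uniform system of size $n$} is obtained from such signs on
$\{1,\ldots,2n\}$ by conditioning both rows to be Dyck words. The
conditioning event has probability $16^{-n}\Cat_n^2\asymp n^{-3}$, where
$\Cat_n$ is the Catalan number. Closing the line to a circle, we view a
finite system as drawn on the sphere. Its law is invariant under cyclic
shifts of the labels.

$3^o$ The {\em Boltzmann system} gives each system of size $n\geq1$ a
probability proportional to $16^{-n}$. It has size $n$ with probability
$\asymp n^{-3}$, and it is uniform given its size.
\end{definition}

\begin{definition}\label{def:shape}
{\em [Shapes, gaps and faces.]}

Consider a loop of finite length $\ell$.

$1^o$ Its {\em shape} is the system obtained by erasing everything else and
relabelling its points as $1,\ldots,\ell$ in increasing order.

$2^o$ Its {\em gaps} are the segments between its consecutive points. In a
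finite system we use the cyclic order, so there are $\ell$ gaps. In the
infinite system we use only the $\ell-1$ bounded segments. The {\em width}
$\Delta_g$ of a gap $g$ is one more than the number of points in its
interior.

$3^o$ Its {\em faces} are the $\ell+2$ components of the complement of the
loop and the line. In the infinite system the two unbounded faces are called
{\em free}. In a finite system no face is free.

$4^o$ The loop is {\em $(j,A)$-tight} if one can discard fewer than $j$ gaps
so that the remaining widths have sum at most $A$. The points of such a loop
can be covered by $j$ intervals of length at most $A$.
\end{definition}

\begin{remark-and-def}\label{rem:fock}
{\em [The canonical operator with symbol $z^2$.]}

Let $L$ be the creation operator on the full Fock space over ${\mathbb C}$,
with vacuum vector $\xi$. The canonical operator with symbol $z^2$ is
$L^*(I+L^2)=L+L^*$. Its vacuum moment of order $2M$ is the number $\Cat_M$
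of stack scenarios with $M$ pushes and $M$ pops, and its spectral measure is
the semicircle law on $[-2,2]$ (see \cite{MN}, \cite{NS}). Writing the
spectral variable as $\pm2/\sqrt{1+x^2}$ gives
\begin{equation}\label{eqn:moment}
4^{-M}\Cat_M=4^{-M}\langle(L+L^*)^{2M}\xi,\xi\rangle
=\int_0^\infty\frac{\nu(dx)}{(1+x^2)^M},
\end{equation}
where $\nu(dx):=\frac4\pi\,x^2(1+x^2)^{-2}\,dx$.
\end{remark-and-def}

\section{The gaps of a loop of given shape}

In Sections 3 and 4, the {\em marked loop} is either the loop through $1$ in
the Boltzmann system, or $\cC_0$ in the infinite system on the event that it
is finite. We fix a shape $\lambda$ of length $\ell$, and write
$\bP_\lambda$ and $\bE_\lambda$ for probability and expectation given that
the marked loop has this shape.

\begin{remark-and-def}\label{rem:forest}
{\em [The forest of a shape.]}

Form a graph whose vertices are the faces and whose edges are the gaps, each
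gap joining the face above it to the face below it. The loop cuts the sphere
into two discs, and the segments of the line are disjoint chords of these
discs. So in a finite system the graph consists of two trees. In the
infinite system the edge between the free faces is missing, and there are
three trees.

Choose a root in each tree, in such a way that the free faces are roots. Let
$V$ be the set of non-root vertices. We identify $v\in V$ with the gap
joining it to its parent, so that $|V|\leq\ell$. We write $u\prec v$ when
$u$ is a child of $v$.
\end{remark-and-def}

For the infinite system, the next proposition is essentially the formula of
\cite[Section 4.1]{FT}.

\begin{proposition}\label{prop:gaps}
Each gap $g$ has an even number $2m_g$ of interior points. Under
$\bP_\lambda$, the law of the family $(m_g)$ of non-negative integers is
proportional to
\begin{equation}\label{eqn:gaps}
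\prod_{f\ \mathrm{not\ free}}4^{-M_f}\Cat_{M_f},
\qquad M_f:=\sum_{g\ \mathrm{bordering}\ f}m_g .
\end{equation}
In the infinite system, the rank of $0$ among the points of $\cC_0$ is
uniform on $\{1,\ldots,\ell\}$ and independent of $(m_g)$.
\end{proposition}

\begin{proof}
The interior points of the gaps bordering a non-free face are paired by arcs
in that face, so their number is even. Induction from the leaves shows that
each gap has an even number of interior points.

A finite system with the given shape and gaps amounts to a choice of one
non-crossing pairing in each face. There are $\prod_f\Cat_{M_f}$ choices.
The size is $n=\ell/2+\sum_gm_g$, and $\sum_fM_f=2\sum_gm_g$. Hence each
choice has weight $16^{-n}=4^{-\ell}\prod_f4^{-M_f}$.

In the infinite system, fix also the rank of $0$. This determines the
positions of the points of the loop. The loop is present exactly when the
$2\ell$ signs at these points have the prescribed values and, for each
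non-free face, the other signs facing it form a Dyck word. These conditions
involve disjoint sets of signs. Their joint probability is $4^{-\ell}$ times
(\ref{eqn:gaps}), whatever the rank.
\end{proof}

\begin{notation}\label{def:T}
For a positive integrable function $H$ on $(0,\infty)$ put
\begin{equation}\label{eqn:T}
(TH)(t):=\int_0^\infty\frac{x^2}{x^2+t^2}\,H(x)\,dx\ \Big/
\int_0^\infty H(x)\,dx,\qquad t\geq0 .
\end{equation}
Thus $0<TH\leq1$. Starting from the leaves, define for $v\in V$ the positive
integrable functions
\begin{equation}\label{eqn:G}
G_v(x):=\frac1{1+x^2}\prod_{u\prec v}(TG_u)\Bigl(\frac{x}{\sqrt{1+x^2}}\Bigr).
\end{equation}
We also list $V$ as $v_1,\ldots,v_N$, with each vertex preceding its
children.
\end{notation}

\begin{proposition}\label{prop:markov}
On an extension of the probability space there are variables $x_f\geq0$,
indexed by the faces, with the following properties under $\bP_\lambda$. Let
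$\cF_i$ be generated by the variables $x_f$ at the roots and by the pairs
$(x_{v_s},m_{v_s})$ with $s\leq i$. Let $v=v_i$.

$1^o$ Given $\cF_{i-1}$, the variable $x_v$ has density proportional to
$G_v(x)\,x^2/(x^2+t^2)$, for some $\cF_{i-1}$-measurable $t\geq0$.

$2^o$ One has $\bE_\lambda[m_v\mid\cF_{i-1},x_v]\leq x_v^{-2}$.
\end{proposition}

\begin{proof}
Put $x_f=0$ for the free faces, and write $y_f=1/(1+x_f^2)$. By
(\ref{eqn:moment}), the law (\ref{eqn:gaps}) is a marginal of the
probability measure proportional to
\[
\prod_{f\ \mathrm{not\ free}}\nu(dx_f)\ \prod_{g=\{f,f'\}}(y_fy_{f'})^{m_g}.
\]
Given all the $x_f$, the $m_g$ are independent geometric variables. The
ratio of $m_v$ is at most $y_v$, so its mean is at most
$y_v/(1-y_v)=x_v^{-2}$. This gives $2^o$.

Let $f$ be the parent of $v$, and put
$t=\sqrt{1-y_f}=x_f/\sqrt{1+x_f^2}$. Summing over $m_v$ produces
\[
\frac{\nu(dx_v)}{1-y_fy_v}
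=\frac4\pi\cdot\frac1{1+x_v^2}\cdot\frac{x_v^2}{x_v^2+t^2}\,dx_v .
\]
By induction from the leaves, integrating out $v$ and all its descendants
therefore gives a constant multiple of $(TG_v)(t)$. Integrating out only the
proper descendants leaves the density stated in $1^o$. These variables
interact with the rest of the forest only through $x_f$, and none of them is
among the generators of $\cF_{i-1}$. This proves $1^o$.
\end{proof}

\section{A subadditivity estimate along the forest}

The goal of this section is Theorem \ref{thm:gaps}. We will compare the
functions $G_v$ with Laplace transforms, on which $T$ acts in a simple way.

\begin{notation}\label{def:regular}
$1^o$ For a positive differentiable function $H$ on $(0,\infty)$ put
$DH(x):=-xH'(x)/H(x)$. Then $D(GH)=DG+DH$, and $DG\leq DH$ means that $G/H$
is non-decreasing.

$2^o$ We call $H$ {\em regular} if $H(x)=\bE e^{-xS}$ for some random
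variable $S>0$ and if $DH$ is non-decreasing. The second condition says that
$s\mapsto H(e^s)$ is log-concave. Regular functions satisfy $H\leq1$ and
$DH\geq0$. Their class is closed under products and dilations.

$3^o$ Let $X$ be exponential with mean $1$, and let $W>0$ satisfy
$\bP(W>s)=1/(1+s^2)$. Let $\beta$ be the image of $e^{-x}$ under $T$. The
substitution $x=ts$ gives
\begin{equation}\label{eqn:beta}
\beta(t)=\bE\frac{X^2}{X^2+t^2}
=1-t\int_0^\infty\frac{e^{-ts}}{1+s^2}\,ds=\bE e^{-tW}.
\end{equation}
The function $\beta$ is integrable, because $\beta(t)\leq\min(1,2/t^2)$. The
function $\psi:=-\log\beta$ is concave, because $\beta$ is a Laplace
transform.
\end{notation}

The exponent $3/7$ comes from the following numerical fact.

\begin{lemma}\label{lemma:numerical}
There are $p\in(6/7,1)$ and $b>0$ such that $\beta(t)\geq\exp(-bt^p)$ for
all $t\geq0$, and such that
\[
\rho:=b\,\Gamma(1+1/p)^{-p}<1 .
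\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn:psi}
\psi(t)\leq1.06\,t^{6/7},\qquad t\geq0 .
\end{equation}
By (\ref{eqn:beta}) we have $\beta=1-t\,{\sf f}$ and
$\psi'=({\sf f}-t\,{\sf g})/\beta$, where
\[
{\sf f}(t)={\rm Ci}(t)\sin t+\bigl(\tfrac\pi2-{\rm Si}(t)\bigr)\cos t,\qquad
{\sf g}(t)=-{\rm Ci}(t)\cos t+\bigl(\tfrac\pi2-{\rm Si}(t)\bigr)\sin t
\]
are the auxiliary functions of the sine and cosine integrals
\cite[Section 5.2]{AS}. Thus $\psi(0)=0$ and $\psi'(0+)=\pi/2$. The power
series of ${\rm Si}$ and ${\rm Ci}$ give the following values, with errors
below $10^{-4}$.
\[
\begin{array}{c|cccc}
t&{\sf f}(t)&{\sf g}(t)&\psi(t)&\psi'(t)\\ \hline
0.1&1.2910&1.8661&0.1382&1.2681\\
0.3&1.0236&0.9962&0.3669&1.0460\\
1&0.6214&0.3434&0.9714&0.7346
\end{array}
\]
The concave function $\psi$ lies below its tangents at $0$, $0.1$, $0.3$ and
$1$. Hence it lies below each line in the next table. The last two columns
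give the values at the endpoints of the interval, rounded up and down
respectively.
\[
\begin{array}{c|c|c|c}
\mbox{line}&\mbox{interval}&\mbox{values of the line}&
\mbox{values of }1.06\,t^{6/7}\\ \hline
1.571\,t&[0,\,0.05]&0,\ \ 0.0786&0,\ \ 0.0813\\
0.012+1.269\,t&[0.05,\,0.2]&0.0755,\ \ 0.2658&0.0813,\ \ 0.2667\\
0.054+1.047\,t&[0.2,\,0.6]&0.2634,\ \ 0.6822&0.2667,\ \ 0.6841\\
0.237+0.735\,t&[0.6,\,8]&0.6780,\ \ 6.1170&0.6841,\ \ 6.3000
\end{array}
\]
Since $t^{6/7}$ is concave, this proves (\ref{eqn:psi}) on $[0,8]$. For
$t\geq8$, restricting the first expectation in (\ref{eqn:beta}) to $X\geq2$
gives
\[
\psi(t)\leq2+\log(1+t^2/4)\leq1+2\log t\leq t^{6/7}.
\]

Now let $b(p)=\sup_{t>0}\psi(t)t^{-p}$. The function $\log b(p)$ is finite
and convex on $(0,1)$, hence continuous. We have
\[
b(6/7)^{7/6}\leq1.06^{7/6}<1.071<1.082<\Gamma(13/6).
\]
So $b(p)<\Gamma(1+1/p)^p$ holds at $p=6/7$, and also for slightly larger
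$p$.
\end{proof}

From now on $p$, $b$ and $\rho$ are fixed, and we put $q:=p/2>3/7$.

\begin{lemma}\label{lemma:T}
Let $H$ be regular and integrable.

$1^o$ The function $TH$ is regular.

$2^o$ If $H(x)\geq\exp(-Bx^p)$ for all $x$, then
\[
TH(t)\geq\exp(-\rho Bt^p)\quad\mbox{and}\quad
\frac{\int_0^\infty x^{-p}H(x)\,dx}{\int_0^\infty H(x)\,dx}
\leq\frac{\Gamma(1-p)}{\Gamma(1+1/p)^p}\,B .
\]

$3^o$ If $G$ is positive, differentiable and integrable, and $DG\leq DH$,
then $D(TG)\leq D(TH)$.
\end{lemma}

\begin{proof}
Write $H(x)=\bE e^{-xS}$, so that $\int H=\bE S^{-1}$. Let $R$ have the law
of $S$ biased by $1/S$, and take $R,X,W$ independent. The density of $X/R$
is $\bE[Re^{-xR}]=H(x)/\int H$. Consequently
\begin{equation}\label{eqn:TH}
TH(t)=\bE\,\beta(tR)=\bE e^{-tRW}.
\end{equation}

$1^o$ By (\ref{eqn:TH}), $TH$ is a Laplace transform. Moreover
$s\mapsto TH(e^s)$ is a multiple of the convolution of the log-concave
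functions $e^sH(e^s)$ and $(1+e^{2s})^{-1}$. It is thus log-concave, by
Pr\'ekopa's theorem on marginals of log-concave functions \cite{P}.

$2^o$ The hypothesis gives $\bE S^{-1}\geq\Gamma(1+1/p)B^{-1/p}$. By
Jensen's inequality,
\[
\bE R^p=\frac{\bE[(S^{-1})^{1-p}]}{\bE S^{-1}}\leq(\bE S^{-1})^{-p}
\leq\frac{B}{\Gamma(1+1/p)^p}.
\]
Applying Lemma \ref{lemma:numerical} and Jensen's inequality to
(\ref{eqn:TH}), we get
$TH(t)\geq\exp(-bt^p\,\bE R^p)\geq\exp(-\rho Bt^p)$. The ratio of integrals
equals $\bE(X/R)^{-p}=\Gamma(1-p)\,\bE R^p$, which gives the second bound.

$3^o$ Differentiating (\ref{eqn:T}) shows that $D(TG)(t)$ is the mean of
$2t^2/(x^2+t^2)$ under the density proportional to $G(x)x^2/(x^2+t^2)$.
Since $G/H$ is non-decreasing, this law stochastically dominates the
corresponding law for $H$. The function being averaged decreases in $x$, and
the claim follows.
\end{proof}

\begin{proposition}\label{prop:compare}
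There are regular integrable functions $H_v$ and numbers $B_v$, for
$v\in V$, such that
\[
DG_v\leq DH_v,\qquad H_v(x)\geq\exp(-B_vx^p),\qquad
\sum_{v\in V}B_v\leq C_1\ell ,
\]
where $C_1$ does not depend on the shape.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:T}.1, $\beta$ is regular. By dominated convergence,
\[
D\beta(t)=2\,\frac{\bE[X^2t^4/(X^2+t^2)^2]}{\bE[X^2t^2/(X^2+t^2)]}
\longrightarrow2\quad\mbox{as }t\to\infty .
\]
Fix $a$ with $D\beta(a)\geq1$. Then $D\beta(ax)\geq1$ for $x\geq1$. For
$x<1$, concavity of $\psi$ gives $D\beta(ax)=ax\,\psi'(ax)\geq x$. In both
cases
\begin{equation}\label{eqn:a}
D\beta(ax)\geq\frac{x^2}{1+x^2}.
\end{equation}

Starting from the leaves, define
\[
H_v(x):=\beta(ax)^2\prod_{u\prec v}TH_u(x),\qquad
B_v:=2ba^p+\rho\sum_{u\prec v}B_u .
\]
By induction, Lemma \ref{lemma:numerical} and parts $1^o$, $2^o$ of Lemma
\ref{lemma:T} show that $H_v$ is regular and integrable, and that
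$H_v(x)\geq\exp(-B_vx^p)$. Summing the recursion for $B_v$ over $V$ gives
$(1-\rho)\sum_vB_v\leq2ba^p\ell$.

It remains to prove $DG_v\leq DH_v$. Assume this for the children of $v$,
and put $t=x/\sqrt{1+x^2}\leq x$. Then
\begin{align*}
DG_v(x)&=\frac{2x^2}{1+x^2}+\frac1{1+x^2}\sum_{u\prec v}D(TG_u)(t)\\
&\leq2D\beta(ax)+\sum_{u\prec v}D(TH_u)(x)=DH_v(x).
\end{align*}
Here we used (\ref{eqn:a}), Lemma \ref{lemma:T}.3, and the fact that
$D(TH_u)$ is non-negative and non-decreasing.
\end{proof}

\begin{theorem}\label{thm:gaps}
There is a constant $C$ such that, for every shape $\lambda$ of length
$\ell$, the following hold in both the Boltzmann system and the infinite
system.

$1^o$ One has $\bE_\lambda\sum_g\Delta_g^{\,q}\leq C\ell$.

$2^o$ For every integer $j\geq1$ and every $A>0$,
\[
\bP_\lambda\bigl(\mbox{the marked loop is not $(j,A)$-tight}\bigr)
\leq\bigl(C\ell\,(j/A)^q\bigr)^j .
\]
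\end{theorem}

\begin{proof}
Let $v=v_i$. The density in Proposition \ref{prop:markov}.1, divided by
$H_v$, is non-decreasing in $x$ for every value of $t$. So the conditional
law of $x_v$ stochastically dominates the law with density $H_v/\int H_v$.
By Proposition \ref{prop:markov}.2, Jensen's inequality and Lemma
\ref{lemma:T}.2,
\[
\bE_\lambda[m_v^{\,q}\mid\cF_{i-1}]\leq\bE_\lambda[x_v^{-p}\mid\cF_{i-1}]
\leq\frac{\Gamma(1-p)}{\Gamma(1+1/p)^p}\,B_v .
\]
Also $\Delta_v^{\,q}=(1+2m_v)^q\leq1+2m_v^{\,q}$. By Proposition
\ref{prop:compare}, there are thus deterministic numbers $b_i$ with
\begin{equation}\label{eqn:bi}
\bE_\lambda[\Delta_{v_i}^{\,q}\mid\cF_{i-1}]\leq b_i,\qquad
\sum_{i=1}^Nb_i\leq C\ell .
\end{equation}
This proves $1^o$.

For $2^o$, read the widths in the order $v_1,\ldots,v_N$ and group them into
batches, closing a batch as soon as its sum exceeds $A/j$. If $\tau$ is a
stopping time, then (\ref{eqn:bi}) and the subadditivity of $s\mapsto s^q$
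give
\[
\bP_\lambda\Bigl(\sum_{i>\tau}\Delta_{v_i}>A/j\ \Big|\ \cF_\tau\Bigr)
\leq(j/A)^q\,\bE_\lambda\Bigl[\sum_{i>\tau}\Delta_{v_i}^{\,q}\ \Big|\
\cF_\tau\Bigr]\leq C\ell\,(j/A)^q .
\]
Apply this at time $0$ and at the successive closing times. The probability
that $j$ batches get closed is then at most $(C\ell(j/A)^q)^j$. If fewer
than $j$ are closed, discard the last gap of each closed batch. What remains
consists of at most $j$ groups, each with sum at most $A/j$. So the loop is
$(j,A)$-tight.
\end{proof}

\section{Strands which are spread out}

In this section we work with independent signs. Parity was used to produce
large loops in \cite{BGP}, and it also plays a role in \cite{CKST}. We need
a variant which rules out paths staying close to a few places on the line.

\begin{definition}\label{def:strand}
Let $I$ be an interval of integers. A {\em strand of $I$} is a connected
component of the graph on $I$ formed by the arcs with both ends in $I$. It
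is a loop, a path or a single point. A strand is {\em $(j,A)$-spread} if its
points cannot be covered by $j$ intervals of length at most $A$.
\end{definition}

The strands of $I$ depend only on the signs in $I$. A loop which contains a
$(j,A)$-spread strand is not $(j,A)$-tight. By the {\em span} of an arc we
mean the distance between its ends.

\begin{lemma}\label{lemma:brownian}
Fix $\eta\in(0,1/10]$. Let $E_m(\varepsilon,\eta)$ be the event that at
least one of the following occurs:

(a) an arc of span at least $\eta m$ has an end within distance
$\varepsilon m$ of $m$ or of $3m$;

(b) an upper arc and a lower arc, both of span at least $\eta m$, have ends
in $[m,3m+2]$ within distance $\varepsilon m$ of each other.

Then $\lim_{\varepsilon\to0}\limsup_{m\to\infty}\bP(E_m(\varepsilon,\eta))=0$.
\end{lemma}

\begin{proof}
The partial sums of the two rows, rescaled by $m$ in time and $\sqrt m$ in
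space, converge to independent Brownian motions $B^+,B^-$ on $[0,4]$. An end
of an arc of span at least $\eta m$ lies within one step of a time at which
the corresponding walk attains its minimum over an adjacent one-sided
interval of length $\eta m/2$. The existence of such times, subject to the
constraints in (a) or (b) with $2\varepsilon$ in place of $\varepsilon$, is
a closed condition on the pair of rescaled paths. By the portmanteau theorem
and compactness, it suffices to check two almost sure statements. First, a
fixed time is not a one-sided local minimum of $B^\pm$, which is standard.
Second, no time in $(0,4)$ is a one-sided local minimum of both $B^+$ and
$B^-$.

Every one-sided local minimum of a Brownian motion $B$ belongs, for some
rational $r$, to one of the sets
\[
\{t>r\mid B_t=\min\nolimits_{[r,t]}B\},\qquad
\{t<r\mid B_t=\min\nolimits_{[t,r]}B\}.
\]
By L\'evy's theorem, each of these has the law of the zero set of a Brownian
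motion started from $0$ at time $r$ and run forward or backward. On a
compact time interval not containing $r$, such a process is absolutely
continuous with respect to a forward Brownian motion with a Gaussian
starting point. A common point of two independent sets of this kind would
thus give a visit of planar Brownian motion to the origin, which has
probability zero. (For both facts see \cite{MP}.) A countable union
completes the proof.
\end{proof}

\begin{proposition}\label{prop:spread}
For every $j\geq1$ there is $\delta>0$ such that, for all large $m$, the
interval $I=\{1,\ldots,4m+1\}$ has a $(j,\delta m)$-spread strand with
probability at least $1/4$.
\end{proposition}

\begin{proof}
For $e\in\{0,1\}$ put
\[
J=\{1,\ldots,2m\},\qquad J'=\{2m+1+e,\ldots,4m+e\}.
\]
Their midpoints are $z=m+\frac12$ and $z'=3m+e+\frac12$. Call a strand of
$I$ {\em odd} if it has an odd number of points in $(z,z')$, and {\em local}
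if it is a loop contained in $J$ or in $J'$. There are $2m+e$ integers in
$(z,z')$, so the number of odd strands has the parity of $e$.

Let $\sigma$ count the loops in $J$ with an odd number of points to the left
of $z$, and define $\sigma'$ in the same way from $J'$ and $z'$. Loops have
even length, so there are $\sigma+\sigma'$ odd local strands. The variables
$\sigma,\sigma'$ are independent, and their laws do not depend on $e$. We
can therefore choose $e$ so that $e+\sigma+\sigma'$ is odd with probability
at least $1/2$. On that event there is an odd strand $\Sigma$ which is not
local.

Put $\eta_{j+2}=1/10$. Using Lemma \ref{lemma:brownian}, choose successively
$\eta_{j+1},\ldots,\eta_0>0$ so that $\eta_i\leq\eta_{i+1}/4$ and
\[
\bP\bigl(E_m(3\eta_i,\eta_{i+1})\bigr)\leq\frac1{4(j+2)}
\quad\mbox{for all large }m .
\]
Let $\delta=\eta_0$. It suffices to show that, if $\Sigma$ is not
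$(j,\delta m)$-spread, then one of these $j+2$ events occurs.

In that case $\Sigma\cup\{z,z'\}$ is covered by $j+2$ intervals of length at
most $2\eta_0m$. Suppose that at stage $i$ we have a cover by intervals of
length at most $2\eta_im$. If two of them are at distance less than
$\eta_{i+1}m$, replace them by their convex hull, which has length at most
$2\eta_{i+1}m$, and pass to stage $i+1$. The procedure stops at some stage
$i\leq j+1$. The intervals then have length at most $2\eta_im\leq m/5$ and
mutual distances at least $\eta_{i+1}m$.

Let $U$ be one of these intervals which meets $[z,z']$. An arc from a point
of $\Sigma\cap U$ to a point outside $U$ either ends in another interval of
the cover or leaves $I$. In both cases its span is at least $\eta_{i+1}m$.

\vspace{6pt}

{\em Case 1. Some interval $U$ of the cover meets $\Sigma$ and contains $z$
or $z'$.} If no arc from $\Sigma\cap U$ left $U$, then $\Sigma$ would be a
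loop inside $U$, hence local. So such an arc exists, and (a) holds for
large $m$.

\vspace{6pt}

{\em Case 2. There is no such interval.} Since $\Sigma$ is odd, some
interval $U\subset(z,z')$ of the cover contains an odd number of points of
$\Sigma$. Neither the upper arcs nor the lower arcs can pair these points
among themselves. So an arc of each kind leaves $U$ from $\Sigma\cap U$, and
(b) holds.
\end{proof}

\section{Lower bounds for the lengths of loops}

We now prove the theorem stated in Section 1.3.

\begin{ad-hoc-item}
{\bf Proof of part \boldmath{$1^o$}.}
Since $q>3/7$, we can choose $\zeta>0$ with $\gamma:=q(1-\zeta)-3/7>0$. Fix
an integer $j\geq(K+4)/\gamma$, take $\delta$ from Proposition
\ref{prop:spread}, and put $m=\lfloor n^{1-\zeta}\rfloor$.

The set $\{1,\ldots,2n\}$ contains $r=\lfloor2n/(4m+1)\rfloor\asymp n^\zeta$
disjoint intervals with $4m+1$ points. For independent signs, the
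probability that none of them has a $(j,\delta m)$-spread strand is at most
$(3/4)^r$. In the uniform system this probability is $O(n^3(3/4)^r)$, by
Definition \ref{def:systems}.2. So, outside an event of probability
$O(n^{-K})$, some loop is not $(j,\delta m)$-tight.

Call a loop {\em exceptional} if it has length less than $n^{3/7}$ and is
not $(j,\delta m)$-tight. By Theorem \ref{thm:gaps}.2, the loop through $1$
in the Boltzmann system is exceptional with probability at most
\[
\bigl(Cn^{3/7}(j/(\delta m))^q\bigr)^j=O(n^{-\gamma j}).
\]
Conditioning on size $n$ multiplies this bound by $O(n^3)$. Being
exceptional is invariant under cyclic shifts of the labels, so a union bound
over the $2n$ points applies. The uniform system therefore has an
exceptional loop with probability $O(n^{4-\gamma j})=O(n^{-K})$.

Outside these two events there is a loop which is neither
$(j,\delta m)$-tight nor exceptional. Its length is at least $n^{3/7}$.
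\hfill$\blacksquare$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of part \boldmath{$2^o$}.}
If $\bP(|\cC_0|=\infty)>0$ there is nothing to prove, so assume that all
components are finite. By monotonicity it suffices to treat large $k$. Put
\[
m=\lceil k^{7/3}\rceil,\qquad w=4m+1,\qquad I=\{1,\ldots,w\},\qquad
\gamma'=7q/3-1>0 .
\]
Fix $j$ with $\gamma'j>7/3$, and take $\delta$ from Proposition
\ref{prop:spread}.

By Theorem \ref{thm:gaps}.2 and translation invariance, the probability that
$I$ meets a loop of length less than $k$ which is not $(j,\delta m)$-tight
is $O(wk^{-\gamma'j})=o(1)$. Let $Z$ be the number of loops of length at
least $k$ which meet $I$. Proposition \ref{prop:spread} now gives
$\bE Z\geq1/5$ for large $k$.

To bound $\bE Z$ from above, count each loop at its leftmost point in $I$.
Let $\Delta$ be the distance from $0$ to the preceding point of $\cC_0$ on
the line, with $\Delta=\infty$ if there is none. By translation invariance,
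\[
\bE Z=\sum_{z=1}^w\bP\bigl(\Delta\geq z,\ |\cC_0|\geq k\bigr)
=\bE\bigl[\min(w,\Delta);\ |\cC_0|\geq k\bigr].
\]
Condition on a shape $\lambda$ of length $\ell\geq k$. By Proposition
\ref{prop:gaps}, the rank of $0$ is uniform and independent of the gaps.
Theorem \ref{thm:gaps}.1 and the inequality $w^q\geq k$ then give
\[
\bE_\lambda\min(w,\Delta)
\leq\frac1\ell\Bigl(w+w^{1-q}\,\bE_\lambda\sum_g\Delta_g^{\,q}\Bigr)
\leq\frac wk+Cw^{1-q}\leq(1+C)\,\frac wk .
\]
It follows that
\[
\bP(|\cC_0|\geq k)\geq\frac{k}{5(1+C)\,w}\geq c\,k^{-4/3}
\]
for a suitable constant $c>0$.
\hfill$\blacksquare$
\end{ad-hoc-item}

\end{document}
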